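\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{Complex Dilation of the Massless Spin-Boson Model at Arbitrary Coupling: Spectrum, Resonances and Decay}}
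\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop complex dilation for an atom with finitely many levels coupled to a massless Bose field, without any restriction on the size of the coupling constant. An arbitrarily mild power-law infrared regularization is assumed. We show that the resolvent of the dilated Hamiltonian is bounded by $C/\Im z$ in the upper half-plane. In a strip below the real axis, its spectrum consists exactly of the half-lines issuing from the eigenvalues of the undilated Hamiltonian. Hence resolvent matrix elements continue analytically through the continuous spectrum. The same local structure holds at every complex resonance at which the resolvent obeys a first-order bound along one ray, and simple resonances of this kind depend analytically on the parameters. For the Spin-Boson model with any non-zero coupling constant, the whole dilated spectrum is a single half-line at small angles, and we determine the exact power-law asymptotics of the survival amplitude of the excited atom. The main tool is an inequality that transfers resolvent bounds from one dilation angle to another. It rests on a normal-ordered expansion which converges at every coupling.
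\end{abstract}

\section{Introduction}

The Spin-Boson model describes a two-level atom that emits and absorbs massless bosons. Its excited level is unstable, and the standard way to study the decay is complex dilation \cite{ac,bc}. One deforms the Hamiltonian $H$ into a non-self-adjoint operator $H^\theta$, expecting the continuous spectrum to turn away from the real axis and to uncover resonances.

For massless fields this picture has been justified at weak coupling. The two methods are the renormalization group of Bach, Fr\"ohlich and Sigal \cite{bfs1,bfs2,sigal} and Pizzo's multiscale analysis \cite{pizzo,bbp}; see \cite{reker} for the infrared-critical case. Our starting point is the work of Ballesteros, Deckert and H\"anle \cite{bdh}. For a small coupling constant $g$ they prove that the ground-state energy and the resonance are analytic in $g$ and $\theta$. They confine the nearby spectrum to cones and estimate the resolvent outside them. The purpose of these estimates is to control time evolution and scattering \cite{bdh2}. The results on time decay in \cite{hhh,bf,drk} also require weak coupling.

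At arbitrary coupling, positive commutator methods give the limiting absorption principle, finiteness of the point spectrum and absence of singular continuous spectrum \cite{ggm,moller}. They do not give analytic continuation, and we know of no earlier result that locates the spectrum of $H^\theta$ near the real axis. The difficulty is the following. For Schr\"odinger operators, the Balslev--Combes theorem reduces the essential spectrum to that of smaller subsystems and then applies Fredholm theory. A massless boson can escape with arbitrarily small energy, so this reduction is circular. One may instead cut off the soft bosons and restore them as a perturbation. This needs bounds on a non-self-adjoint resolvent that are uniform in the cut-off, and so far such bounds came from the smallness of $g$.

We obtain them from the self-adjointness of $H$. If the resolvent of $H^\theta$ is written in normal order, its coefficients are vacuum expectation values of products of \emph{full} resolvents. These do not depend on $\theta$, so they can be estimated at $\theta=0$. The resulting series converges for every $g$. A compactness argument then turns the resolvent bound into a description of the spectrum, and a second change of angle shrinks cones to half-lines.

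Several ingredients are borrowed. Normal ordering by pull-through formulas is taken from \cite{bfs2}, where it is applied to a perturbation series. Compactness by means of pull-through formulas goes back to the existence proofs for ground states \cite{gerard,gll}. Section \ref{sec:ms} is a variant of the induction in \cite{pizzo,bbp,bdh}, started at a small energy scale instead of a small coupling constant, and it obtains analyticity from uniform limits as in \cite{bdh}.

The results are stated in Section \ref{sec:main}. Section \ref{sec:transfer} contains the change of angle and Section \ref{sec:spec} the spectral analysis. Section \ref{sec:ms} treats analyticity and resonances, and Section \ref{sec:decay} the time decay.

\subsection{The model}

Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, number operator $N$ and field energy $H_f=\dd\Gamma(\omega)$, where $\omega(k)=|k|$. On $\cH=\C^d\otimes\cF$ we consider
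\begin{equation}
H=K+H_f+g\big(a^*(G)+a(G)\big),\qquad a^*(G)=\int\dd k\,G(k)\otimes a^*(k).
\end{equation}
Here $K$ and $G(k)$ are $d\times d$ matrices and $a(G)$ is the adjoint of $a^*(G)$. We write $\|G\|$ for the $L^2$-norm of $k\mapsto\|G(k)\|$. In the \emph{self-adjoint case} $g$ is real and $K=K^*$, and we set $\lambda_0=\inf\sigma(H)$. Some statements also allow complex $g$ and general $K$.

By \emph{the Spin-Boson model} we mean the model of \cite{bdh}:
\begin{equation}\label{sb}
d=2,\qquad K=\begin{pmatrix}e_1&0\\0&0\end{pmatrix},\qquad G(k)=f(k)\sigma_1,\qquad f(k)=e^{-k^2/\Lambda^2}|k|^{-\frac12+\mu},
\end{equation}
with $e_1,\Lambda,\mu>0$ and $g\in\R$. The $\sigma_i$ are the Pauli matrices. The unit vectors $\varphi_0=(0,1)$ and $\varphi_1=(1,0)$ are the lower and the upper level.

\subsubsection{Complex dilation}

For real $\theta$ let $G^\theta(k)=e^{-3\theta/2}G(e^{-\theta}k)$, and let $U_\theta$ be the second quantization of this dilation. Our only assumption on $G$ is the following.

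\medskip\noindent\textbf{Hypothesis.} There are $\nu_0\in(0,\pi/2]$ and $\mu>0$ such that $\theta\mapsto(1+\omega^{-1})G^\theta$ extends to an analytic $L^2$-valued function on $|\Im\theta|<\nu_0$, and
\begin{equation}\label{ir}
\|\one_{\omega<\rho}\,G^\theta/\omega\|\le C\rho^\mu,\qquad 0<\rho\le1,
\end{equation}
locally uniformly in $\theta$.

\medskip\noindent The model \eqref{sb} satisfies it with $\nu_0=\pi/4$. We put $\nu=\Im\theta$ and
\begin{equation}
H^\theta=K+e^{-\theta}H_f+g\big(a^*(G^\theta)+a(G^{\bar\theta})\big),\qquad R^\theta(z)=(H^\theta-z)^{-1}.
\end{equation}
The standard estimates
\begin{equation}\label{std}
\|a(F)u\|\le\|F/\sqrt\omega\|\,\|H_f^{1/2}u\|,\qquad
\|a^*(F)u\|\le\|F/\sqrt\omega\|\,\|H_f^{1/2}u\|+\|F\|\,\|u\|
\end{equation}
show that $H^\theta$ is an analytic family of type A with domain $\mathcal D(H_f)$. A real shift of $\theta$ is a unitary equivalence. We therefore take $\theta=i\nu$, except when we discuss analyticity in $\theta$. By \eqref{std}, the numerical range of $H^\theta$ lies in a parabolic region, and
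\begin{equation}\label{parab}
\|R^\theta(z)\|\le\frac1{\dist(z,\mathcal P_\theta)}\quad\text{for }z\notin\mathcal P_\theta,\qquad
\mathcal P_\theta=\big\{z:(\Im e^\theta z)^2\le C(\Re e^\theta z+C)\big\}.
\end{equation}
A vector $u$ is \emph{dilation entire} if $U_\theta u$ extends to an entire function $u^\theta$. For each $\theta$ the vectors $u^\theta$ are dense in $\cH$. Finally, we set
\begin{equation}
\chi_\theta(k)=\max\big(\|G^\theta(k)\|,\|G^{\bar\theta}(k)\|\big),\qquad\kappa_\theta=\|\chi_\theta/\omega\|.
\end{equation}

\subsubsection{Tame points}

For $\lambda\in\C$ we write $\ell_\theta(\lambda)=\lambda+e^{-i\nu}[0,\infty)$. A bound on a resolvent always includes the assertion that it exists.

\begin{definition}
A point $\lambda\in\C$ is \emph{tame} for $H^\theta$ if there is $M\ge1$ with
\begin{equation}\label{tame}
\|R^\theta(\lambda-e^{-i\nu}r)\|\le M/r\qquad\text{for all }r>0.
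\end{equation}
\end{definition}

At a tame point the mean ergodic theorem for resolvents \cite[Section VIII.4]{yosida} applies. It states that $(\lambda-z)R^\theta(z)$ converges strongly as $z\to\lambda$ along the ray in \eqref{tame}. The limit $P^\theta_\lambda$ is the bounded projection onto $\ker(H^\theta-\lambda)$ along the closure of $\Ran(H^\theta-\lambda)$. We call $\lambda$ a \emph{simple tame eigenvalue} if this projection has rank one.

\section{Main results}\label{sec:main}

No statement in this section requires $g$ to be small. The first one is proved in Section \ref{sec:transfer}.

\begin{theorem}[Resolvent estimate]\label{thm:res}
In the self-adjoint case, for $0<\nu<\nu_0$ and $\Im z>0$,
\begin{equation}
\|R^\theta(z)\|\le\frac{2}{\Im z}\exp\Big(\frac{8g^2\kappa_\theta^2}{\sin^2\nu}\Big).
\end{equation}
In particular, every real number is tame for $H^\theta$.
\end{theorem}

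The following three theorems are proved in Section \ref{sec:spec}. The first applies to real eigenvalues and to complex resonances alike.

\begin{theorem}[Spectrum near a tame point]\label{thm:local}
Let $g\in\C$ and $K$ be arbitrary, let $|\nu|<\nu_0$, and let $\lambda$ be tame for $H^\theta$.
\begin{enumerate}
\item[(i)] $P^\theta_\lambda$ has finite rank. If it vanishes, then $\lambda\notin\sigma(H^\theta)$. Otherwise $\ell_\theta(\lambda)\subset\sigma(H^\theta)$.
\item[(ii)] There is $\delta>0$ such that $H^\theta$ has no spectrum in $\{|z-\lambda|<\delta\}\setminus\ell_\theta(\lambda)$, and
\begin{equation}\label{sharp}
\|R^\theta(z)\|\le\frac{C}{\dist(z,\ell_\theta(\lambda))}
\end{equation}
whenever $0<|z-\lambda|<\delta$ and $\dist(z,\ell_\theta(\lambda))\ge|z-\lambda|^{1+\mu/3}$.
\item[(iii)] For $\theta'$ near $\theta$, the point $\lambda$ is tame for $H^{\theta'}$, and $P^{\theta'}_\lambda$ is analytic in $\theta'$.
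\end{enumerate}
\end{theorem}

\begin{theorem}[Spectrum near the real axis]\label{thm:real}
Consider the self-adjoint case and let $0<\nu<\nu_0$. The real points of $\sigma(H^\theta)$ are exactly the eigenvalues of $H$. They form a finite set $\mathcal E$ and have the same finite multiplicities for both operators. There is $\varepsilon>0$ such that
\begin{equation}\label{strip}
\sigma(H^\theta)\cap\{\Im z>-\varepsilon\}=\bigcup_{E\in\mathcal E}\ell_\theta(E)\cap\{\Im z>-\varepsilon\}.
\end{equation}
For dilation entire $u,v$, the function $\langle u,(H-z)^{-1}v\rangle$ continues analytically from $\Im z>0$ to the complement of these half-lines in $\{\Im z>-\varepsilon\}$. In particular, the corresponding spectral measure has a real-analytic density on $\R\setminus\mathcal E$.
\end{theorem}

In the Spin-Boson model $\lambda_0$ is a simple eigenvalue; see Appendix \ref{app}. We denote by $\psi_0$ the unit eigenvector with $\langle\varphi_0\otimes\Omega,\psi_0\rangle>0$.

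\begin{theorem}[The dilated Spin-Boson spectrum]\label{thm:sb}
For the Spin-Boson model with any $g\ne0$ there is $\gamma\in(0,\pi/4)$ such that
\begin{equation}\label{oneline}
\sigma(H^\theta)=\lambda_0+e^{-\theta}[0,\infty)\qquad\text{for }|\nu|\le\gamma.
\end{equation}
For these $\theta$, the semigroup $\exp(-te^\theta(H^\theta-\lambda_0))$ is holomorphic in $\Re t>0$ and bounded on each sector $|\arg t|\le\alpha<\pi/2$. For $\gamma<\nu<\pi/4$, the spectrum of $H^\theta$ lies in the closed sector $-\nu\le\arg(z-\lambda_0)\le-\gamma$. Moreover, the Green functions
\begin{equation}\label{green}
\big\langle\psi_0,\sigma_1(H-z_1)^{-1}\sigma_1\cdots(H-z_n)^{-1}\sigma_1\psi_0\big\rangle
\end{equation}
continue analytically from $\Im z_i>0$ to $-\gamma<\arg(z_i-\lambda_0)<\pi$, where they are bounded by $C^{n+1}\prod_i|z_i-\lambda_0|^{-1}$.
\end{theorem}

For $n=1$, \eqref{green} is the function that enters the one-boson scattering kernel \cite{bdh2}. Section \ref{sec:decay} derives the consequences for the time evolution. Let $\Phi_1=\varphi_1\otimes\Omega$ be the excited atom in the vacuum, and let $\Phi_2=\sigma_1\psi_0$.

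\begin{theorem}[Decay law]\label{thm:decay}
For the Spin-Boson model with any $g\neq0$, the numbers
\[
\beta_1=\langle\Phi_2,(H-\lambda_0)^{-1}\Phi_1\rangle,\qquad\beta_2=2\langle\Phi_2,(H-\lambda_0)^{-1}\Phi_2\rangle
\]
are finite and strictly positive. For $j=1,2$ and $t\to\infty$,
\begin{equation}\label{tail}
\langle\Phi_j,e^{-itH}\Phi_j\rangle=4\pi\,\Gamma(2+2\mu)\,g^2\beta_j^2\;\frac{e^{-i\lambda_0t}}{(it)^{2+2\mu}}\,\big(1+o(1)\big).
\end{equation}
The spectral density of $\Phi_j$ is $4\pi g^2\beta_j^2(E-\lambda_0)^{1+2\mu}(1+o(1))$ as $E\downarrow\lambda_0$.
\end{theorem}

That exponential decay cannot last forever is Khalfin's observation \cite{khalfin}. The case $j=1$ identifies what replaces it. The number $\beta_2$ is the static susceptibility, and the case $j=2$ is the generalized Shiba relation of the physics literature, see \cite{sw}. Imaginary-time analogues are known for long-range ferromagnets; see \cite{aoun} and the work of Newman and Spohn cited there.

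The last two theorems are proved in Section \ref{sec:ms}.

\begin{theorem}[Analyticity]\label{thm:ana}
Let $\lambda$ be a simple tame eigenvalue of $H^\theta$ at $(g,K)=(g_*,K_*)$. Then $\lambda$ and $P^\theta_\lambda$ extend to analytic functions on a complex neighborhood of $(g_*,K_*)$. Their values are a simple tame eigenvalue and its projection.
\end{theorem}

At $g_*=0$ this gives the weak-coupling resonance of \cite{bdh}. Tame resonances also occur at every other value of $g$.

\begin{theorem}[A resonance at arbitrary coupling]\label{thm:strong}
In the Spin-Boson model fix $g\ne0$ and $0<\nu<\pi/4$. For all sufficiently small $e_1>0$, the operator $H^\theta$ has a simple tame eigenvalue $\lambda_1$ with $\Im\lambda_1<0$ and
\begin{equation}\label{fc}
\lambda_1=-g^2\|f/\sqrt\omega\|^2+\frac{e_1}2\Big(1+e^{-2g^2\|f/\omega\|^2}\Big)+o(e_1).
\end{equation}
\end{theorem}

At positive temperature, the regime of small $e_1$ and arbitrary $g$ was studied in \cite{kms}.

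\begin{remark}[What is not proved]
We do not show that the entire spectrum of $H^\theta$ is a union of half-lines at large angles. Away from the real axis, tameness is a hypothesis of Theorems \ref{thm:local} and \ref{thm:ana}, and it fails at an eigenvalue with a Jordan block. The constants $\varepsilon$ and $\gamma$ come from compactness arguments and are not explicit.
\end{remark}

\section{Resolvent estimates and change of the dilation angle}\label{sec:transfer}

In this section $g\in\C$ and $K$ are arbitrary. Our goal is the following inequality.

\begin{proposition}[Change of angle]\label{prop:transfer}
Let $\theta=i\nu$ and $\theta'=i\nu'$ with $|\nu|,|\nu'|<\nu_0$. Let $z\in\C$ and $\eta,M>0$, and suppose that
\begin{equation}\label{hyp}
\|R^{\theta'}(z-e^{-\theta}r)\|\le\frac M{\eta+r}\qquad\text{for all }r\ge0.
\end{equation}
Then $z\notin\sigma(H^\theta)$ and
\begin{equation}\label{concl}
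\|R^\theta(z)\|\le\frac{2M}\eta\exp\big(8M^2|g|^2\kappa_\theta^2\big).
\end{equation}
In particular, $z\notin\sigma(H^\theta)$ whenever the closed ray $z-e^{-\theta}[0,\infty)$ misses $\sigma(H^{\theta'})$.
\end{proposition}

The last sentence follows from the rest. Indeed, on such a ray \eqref{hyp} holds with $\eta=1$ and some $M$, by continuity and \eqref{parab}.

\subsection{Normal ordering}

For matrices $Y_1,\dots,Y_p$ we define a $d\times d$ matrix by taking the expectation in $\cF$ only:
\begin{equation}
w^\theta(z_0,\dots,z_p;Y_1,\dots,Y_p)=\big\langle\Omega,R^\theta(z_0)Y_1R^\theta(z_1)\cdots Y_pR^\theta(z_p)\Omega\big\rangle_\cF .
\end{equation}
If all $\Re z_i$ are sufficiently negative, this is analytic in $\theta$ on any given relatively compact open part of the strip. It is constant for real $\theta$, because $U_\theta\Omega=\Omega$ and $U_\theta$ commutes with matrices. Hence
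\begin{equation}\label{indep}
w^\theta=w^{\theta'}\qquad\text{if all }\Re z_i\le-C(\theta,\theta').
\end{equation}

An \emph{$(m,n)$-path} $\mathsf p$ is a sequence $(a_i,b_i)$, $i=0,\dots,m+n$, from $(m,0)$ to $(0,n)$, in which each step either lowers $a$ by one or raises $b$ by one. There are at most $2^{m+n}$ such paths. Given $k\in\R^{3m}$ and $k'\in\R^{3n}$, put
\[
S_a=\omega(k_1)+\dots+\omega(k_a),\qquad S'_b=\omega(k'_1)+\dots+\omega(k'_b).
\]
Let $Y_i=G^\theta(k_{a_{i-1}})$ if step $i$ lowers $a$, and $Y_i=G^{\bar\theta}(k'_{b_i})^*$ if it raises $b$. For $r\ge0$ set
\begin{equation}\label{wp}
w_{\mathsf p}(r;k,k')=w^\theta(z_0,\dots,z_{m+n};Y_1,\dots,Y_{m+n}),\qquad z_i=z-e^{-\theta}(r+S_{a_i}+S'_{b_i}).
\end{equation}

\begin{lemma}\label{lem:wick}
Suppose that $z-e^{-\theta}[0,\infty)$ misses $\sigma(H^\theta)$. Let $u,v$ have finitely many non-zero components, each smooth with compact support in $(\R^3\setminus\{0\})^n$. Then
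\begin{equation}\label{wick}
\langle u,R^\theta(z)v\rangle=\sum_{m,n\ge0}(-g)^{m+n}\sum_{\mathsf p}\int\dd k\,\dd k'\,
\Big\langle\prod_{a=1}^m a(k_a)u,\ w_{\mathsf p}(H_f;k,k')\prod_{b=1}^n a(k'_b)v\Big\rangle,
\end{equation}
where $\mathsf p$ runs over the $(m,n)$-paths. Only finitely many terms are non-zero.
\end{lemma}

\begin{proof}
For $\zeta$ on the ray, the commutation relations give the pull-through formulas
\begin{align}
a(k)R^\theta(\zeta)&=R^\theta(\zeta-e^{-\theta}\omega(k))\,\big(a(k)-gG^\theta(k)R^\theta(\zeta)\big),\label{pt1}\\
R^\theta(\zeta)a^*(k)&=\big(a^*(k)-gR^\theta(\zeta)G^{\bar\theta}(k)^*\big)\,R^\theta(\zeta-e^{-\theta}\omega(k)).\label{pt2}
\end{align}
Write $u$ and $v$ as smeared products of creation operators acting on $\C^d\otimes\Omega$. Use \eqref{pt1} to move the annihilation operators coming from $u$ to the right, one at a time. Each shifts the arguments of the resolvents it passes. It either ends at a vertex $-gG^\theta$, which splits one resolvent into two, or passes all resolvents and is contracted with a creation operator from $v$. In the second case we call the boson a spectator. Next, use \eqref{pt2} to move the remaining creation operators to the left. Each must end at a vertex, since otherwise it annihilates the vacuum on the left.

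Every ordering of the labelled vertices arises exactly once. The argument of a given resolvent is shifted by the energies of three groups of bosons: the spectators, the bosons of $u$ whose vertex lies to its right, and the bosons of $v$ whose vertex lies to its left. The total spectator energy is the variable $H_f$ in \eqref{wick}. Thus the kernel with $m$ and $n$ non-spectators is $1/(m!\,n!)$ times the sum over all orderings. The products of annihilation operators in \eqref{wick} are symmetric, so relabelling cancels this factor and leaves one term for each path.
\end{proof}

The next estimate is the reason why no smallness is needed.

\begin{lemma}\label{lem:fact}
For $\eta>0$ and $v$ as above,
\[
I_n(v):=\int\dd k\,\prod_{b=1}^n\chi_\theta(k_b)\,\Big\|\prod_{b=1}^n(\eta+H_f+S_b)^{-1}\,a(k_1)\cdots a(k_n)v\Big\|\le\frac{\kappa_\theta^n}{\sqrt{n!}}\,\|v\|.
\]
\end{lemma}

\begin{proof}
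Write $\omega_b=\omega(k_b)$ and $D=H_f+\eta$. Then
\[
\prod_b(D+S_b)^{-1/2}\,a(k_1)\cdots a(k_n)=a(k_1)D^{-1/2}\cdots a(k_n)D^{-1/2}.
\]
We bound the remaining factors $(D+S_b)^{-1/2}$ by $S_b^{-1/2}$. The Cauchy--Schwarz inequality gives
\[
I_n(v)^2\le\int\dd k\prod_b\frac{\chi_\theta(k_b)^2}{\omega_bS_b}\ \cdot\int\dd k\,\prod_b\omega_b\,\big\|a(k_1)D^{-1/2}\cdots a(k_n)D^{-1/2}v\big\|^2 .
\]
The second integral is at most $\|v\|^2$, because $\int\dd k\,\omega\|a(k)D^{-1/2}x\|^2\le\|x\|^2$ for all $x$. The sum of $\prod_bS_b^{-1}$ over all permutations of $\omega_1,\dots,\omega_n$ equals $\prod_b\omega_b^{-1}$, by induction on $n$. Hence the first integral equals $\kappa_\theta^{2n}/n!$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:transfer} and Theorem \ref{thm:res}}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Assume first that the ray $z-e^{-\theta}[0,\infty)$ also misses $\sigma(H^\theta)$. Both $w^\theta$ and $w^{\theta'}$ are then real-analytic functions of the positions of their arguments on the ray. By \eqref{indep} they coincide. We may therefore estimate \eqref{wp} by means of \eqref{hyp}.

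Along any path we have $a_i\ge m-i$ and $b_i\ge i-m$. We use the first inequality for $i<m$ and the second for $i>m$, and obtain
\[
\prod_{i=0}^{m+n}(\eta+r+S_{a_i}+S'_{b_i})\ \ge\ \eta\prod_{a=1}^m(\eta+r+S_a)\prod_{b=1}^n(\eta+r+S'_b).
\]
Lemmas \ref{lem:wick} and \ref{lem:fact} now give, with $x=2M|g|\kappa_\theta$,
\[
|\langle u,R^\theta(z)v\rangle|\le\frac M\eta\sum_{m,n}(2M|g|)^{m+n}I_m(u)I_n(v)\le\frac M\eta\Big(\sum_n\frac{x^n}{\sqrt{n!}}\Big)^2\|u\|\|v\|.
\]
By Cauchy--Schwarz the squared sum is at most $2e^{2x^2}$. This is \eqref{concl}.

To remove the extra assumption, suppose that the ray meets $\sigma(H^\theta)$. By \eqref{parab} there is a largest $s_0\ge0$ with $z-e^{-\theta}s_0\in\sigma(H^\theta)$. For $s>s_0$ the first part applies to $z-e^{-\theta}s$, with $\eta+s$ in place of $\eta$. Thus $R^\theta(z-e^{-\theta}s)$ stays bounded as $s\downarrow s_0$, which is impossible.
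\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Self-adjointness gives $\|R^0(z-e^{-\theta}r)\|\le(\Im z+r\sin\nu)^{-1}$. Apply Proposition \ref{prop:transfer} with $\theta'=0$, $M=1/\sin\nu$ and $\eta=\Im z/\sin\nu$.
\end{proof}

\section{Spectral analysis near a tame point}\label{sec:spec}

\subsection{Infrared cut-offs}\label{sec:cut}

The operator $L=e^\theta(H^\theta-\lambda)$ has the form
\begin{equation}\label{L}
L=B+H_f+a^*(F)+a(F'),
\end{equation}
where $B$ is a matrix and $F,F'$ satisfy \eqref{ir}. Its adjoint has the same form. Let $\Pi_\rho$ be the orthogonal projection onto the space $\cH_\rho$ of vectors without bosons of energy less than $\rho$. Let $L_\rho$ be the compression of $L$ to $\cH_\rho$. Factorizing the Fock space into hard and soft bosons, we write
\[
L=L_\rho+T_\rho+V_\rho,
\]
where $T_\rho=\dd\Gamma(\omega\one_{\omega<\rho})$ and $V_\rho$ is the part of the interaction with $\omega<\rho$. From \eqref{ir} and \eqref{std} we get, for $s>0$,
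\begin{gather}
\|V_\rho(T_\rho+s)^{-1}\|+\|(T_\rho+s)^{-1}V_\rho\|\le C\rho^\mu\big(\rho/s+\sqrt{\rho/s}\big),\label{soft}\\
\|L_\rho\Pi_\rho-\Pi_\rho L\|+\|L_\rho\Pi_\rho-L\Pi_\rho\|\le C\rho^{1+\mu}.\label{comp}
\end{gather}
The operator $L_\rho+T_\rho$ is a direct integral of the operators $L_\rho+s$, $s\ge0$. We estimate its resolvent fiber by fiber. Bounded operators on $\cH_\rho$ are extended by zero when they are compared with operators on $\cH$.

For the rest of Section \ref{sec:cut} we assume that $\lambda$ is tame. Thus
\begin{equation}\label{tameL}
\|(L+r)^{-1}\|\le M/r,\qquad r>0,
\end{equation}
and the same holds for $L^*$. We put $P=P^\theta_\lambda$ and $c=1/(8M)$.

\begin{lemma}\label{lem:A}
For small $\rho$ and all $r\ge\rho^{1+\mu/2}$ we have $\|(L_\rho+r)^{-1}\|\le2M/r$.
\end{lemma}

\begin{proof}
The bound holds for large $r$ by the numerical range estimate. Let $s\ge\rho^{1+\mu/2}$ be minimal such that it holds for all $r\ge s$, and put $\tilde L=L_\rho+T_\rho$. Then $\|(T_\rho+s)(\tilde L+s)^{-1}\|\le2M$. By \eqref{soft}, $\|V_\rho(\tilde L+s)^{-1}\|\le C\rho^{\mu/2}\le\frac12$. The identity
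\[
(\tilde L+s)^{-1}=(L+s)^{-1}\big(1+V_\rho(\tilde L+s)^{-1}\big)
\]
and \eqref{tameL} give $\|(L_\rho+s)^{-1}\|\le3M/(2s)$. So the claimed bound extends slightly below $s$, and therefore $s=\rho^{1+\mu/2}$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:B}
Let $\rho_n\to0$ and $|\zeta_n|\le c\rho_n$. Let $u_n\in\mathcal D(L_{\rho_n})$ be unit vectors such that $y_n=(L_{\rho_n}-\zeta_n)u_n$ satisfies $\|y_n\|=o(\rho_n)$. Then a subsequence of $(u_n)$ converges in norm to an element of $\ker L$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Lemma \ref{lem:A} and a Neumann series give
\begin{equation}\label{neu}
\|(L_\rho-\zeta_n+s)^{-1}\|\le4M/s\qquad\text{for }\rho_n\le\rho\le2\delta,\quad s\ge\rho/2 .
\end{equation}

\emph{Soft bosons.} For such $\rho$ we have $L_{\rho_n}=L_\rho+T+V$ on $\cH_{\rho_n}$, where $T$ and $V$ are the compressions of $T_\rho$ and $V_\rho$. Let $Q_\rho=\one_{T\ge\rho/2}$. Then $(L_\rho+T-\zeta_n)Q_\rho u_n=Q_\rho(y_n-Vu_n)$. By \eqref{neu} and \eqref{soft},
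\[
\|Q_\rho u_n\|\le C\big(\|y_n\|/\rho+\rho^\mu\big).
\]
A boson with energy in $[\rho_n,\delta)$ has energy in $[\rho/2,\rho)$ for some $\rho=2^j\rho_n\le2\delta$ with $j\ge1$. Summing two geometric series, we find
\begin{equation}\label{tight}
\limsup_n\|(1-\Pi_\delta)u_n\|\le C\delta^\mu .
\end{equation}

\emph{Hard bosons.} For $\omega\ge\delta$ let $R_n(\omega)=(L_{\rho_n}-\zeta_n+\omega)^{-1}$. The pull-through formula reads
\[
a(k)u_n=R_n(\omega)a(k)y_n-R_n(\omega)F(k)u_n .
\]
By \eqref{neu} and \eqref{std}, $\|R_n(\omega)(H_f+\omega)^{1/2}\|\le C_\delta$. Furthermore,
\[
\int_{\omega\ge\delta}\dd k\,\|(H_f+\omega)^{-1/2}a(k)y_n\|^2\le\|y_n\|^2/\delta.
\]
So the first term tends to zero in $L^2(\{\omega\ge\delta\};\cH)$. In the second term, $R_n$ is bounded and Lipschitz on $[\delta,\infty)$, uniformly in $n$. Given $\epsilon>0$, we may replace it by a step function with finitely many steps, located independently of $n$, at the cost of an $L^2$-error of at most $\epsilon$. Let $\mathfrak y$ be the finite-dimensional space spanned by the matrix entries of $F$ multiplied by the indicator functions of these steps. Let $p_{\mathfrak y}$ be the orthogonal projection onto it. We have shown that
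\begin{equation}\label{hard}
\limsup_n\langle u_n,\dd\Gamma(\one_{\omega\ge\delta}-p_{\mathfrak y})u_n\rangle\le\epsilon^2 .
\end{equation}

By \eqref{std}, $H_fu_n$ is bounded, and $N\le H_f/\delta$ on $\cH_\delta$. Consider the finite-dimensional space of vectors with at most $N_0$ bosons, all of them in $\mathfrak y$. If $N_0$ is large, \eqref{tight} and \eqref{hard} show that $u_n$ eventually lies within distance $C\delta^\mu+3\epsilon$ of this space. Since $\delta$ and $\epsilon$ are arbitrary, the sequence is precompact. Finally $Lu_n\to0$ by \eqref{comp}, and $L$ is closed.
\end{proof}

\begin{lemma}\label{lem:C}
The projection $P$ has finite rank. For small $\rho$ the following statements hold, with constants independent of $\rho$.
\begin{enumerate}
\item[(a)] $\|(L_\rho-\zeta)^{-1}\|\le C/|\zeta|$ for $\rho^{1+\mu/2}\le|\zeta|\le c\rho$. If $P=0$, then $\|(L_\rho-\zeta)^{-1}\|\le C/\rho$ for all $|\zeta|\le c\rho$.
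\item[(b)] The Riesz projection $P_\rho$ of $L_\rho$ for the disc $|\zeta|<c\rho$ satisfies $\|L_\rho P_\rho\|\le C\rho^{1+\mu/2}$, and $\|P_\rho-P\|\to0$ as $\rho\to0$.
\item[(c)] If $u\in\mathcal D(L)$ and $Pu=0$, then
\begin{equation}\label{poincare}
\|u\|\le C\big(\rho^{-1}\|Lu\|+\|(1-\Pi_\rho)u\|\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Given unit vectors $u_n\in\ker L$, choose $\rho_n\to0$ with $\|(1-\Pi_{\rho_n})u_n\|\to0$. By \eqref{comp}, Lemma \ref{lem:B} applies to the normalized vectors $\Pi_{\rho_n}u_n$ with $\zeta_n=0$. So the unit sphere of $\ker L$ is compact, and $P$ has finite rank.

(a) Since $PL=0$, \eqref{comp} gives
\begin{equation}\label{PL}
\|PL_\rho\Pi_\rho\|\le C\rho^{1+\mu}.
\end{equation}
Suppose that there are $\rho_n\to0$, points $\zeta_n$ in the corresponding annuli, and unit vectors $u_n$ with $\|(L_{\rho_n}-\zeta_n)u_n\|=o(|\zeta_n|)$. Applying $P$ and using \eqref{PL}, we get $Pu_n\to0$. By Lemma \ref{lem:B}, a subsequence converges to a unit vector $u=Pu$. This is a contradiction. Hence $\|(L_\rho-\zeta)u\|\ge|\zeta|\|u\|/C$. The same holds for the adjoint, which proves the first assertion. If $P=0$, then $\ker L=\ker L^*=\{0\}$, and the second assertion follows directly from Lemma \ref{lem:B}.

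(b) Integrate over the circle $|\zeta|=\rho^{1+\mu/2}$. By (a), $P_\rho$ is uniformly bounded and $\|L_\rho P_\rho\|\le C\rho^{1+\mu/2}$. Lemma \ref{lem:B} therefore applies to unit vectors in $\Ran P_\rho$, and gives $\|(1-P)P_\rho\|\to0$. On the circle $|\zeta|=c\rho$, (a) and \eqref{PL} yield
\[
P(L_\rho-\zeta)^{-1}\Pi_\rho=-\zeta^{-1}\big(P\Pi_\rho+O(\rho^\mu)\big).
\]
Thus $PP_\rho=P\Pi_\rho+O(\rho^\mu)$. This tends to $P$ in norm because $P$ has finite rank.

(c) Otherwise there are $\rho_n\to0$ and unit vectors $u_n$ with $Pu_n=0$, $\|Lu_n\|=o(\rho_n)$ and $\|(1-\Pi_{\rho_n})u_n\|\to0$. By \eqref{comp} and Lemma \ref{lem:B}, a subsequence converges to a unit vector in $\ker L\cap\ker P=\{0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

We write $z=\lambda+e^{-\theta}\zeta$.

\emph{The resolvent estimate.} Let $\zeta\ne0$ be small with $D:=\dist(\zeta,[0,\infty))\ge|\zeta|^{1+\mu/3}$, and put $\rho=|\zeta|/c^2$. We claim that
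\[
\|(L_\rho+s-\zeta)^{-1}\|\le C/|s-\zeta|\qquad\text{for all }s\ge0.
\]
For $s\le c\rho/2$ this is Lemma \ref{lem:C}(a). For $s>c\rho/2$ it follows from Lemma \ref{lem:A} by a Neumann series, since $2M|\zeta|/s\le\frac12$. With $\tilde L=L_\rho+T_\rho$ we obtain
\[
\|(\tilde L-\zeta)^{-1}\|\le C/D,\qquad\|(T_\rho+\rho)(\tilde L-\zeta)^{-1}\|\le C\rho/D .
\]
By \eqref{soft}, $\|V_\rho(\tilde L-\zeta)^{-1}\|\le C\rho^{1+\mu}/D\le C|\zeta|^{2\mu/3}$. A Neumann series proves \eqref{sharp}.

\emph{Part (i).} The rank is finite by Lemma \ref{lem:C}. If $P=0$, Lemmas \ref{lem:A} and \ref{lem:C}(a) give $\|(L_\rho+s)^{-1}\|\le C/(\rho+s)$ for all $s\ge0$. The same Neumann series then shows that $L$ is invertible. Now let $L\psi=0$ with $\psi\ne0$, and let $r>0$. Take unit vectors $h_n\in L^2(\R^3)$ supported in $|\omega-r|<1/n$. Then $\|a^*(h_n)\psi\|\ge\|\psi\|$, whereas
\[
(L-r)a^*(h_n)\psi=a^*((\omega-r)h_n)\psi+\int\dd k\,h_n(k)F'(k)^*\psi\ \longrightarrow\ 0 .
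\]
Thus $[0,\infty)\subset\sigma(L)$.

\emph{Part (iii).} If $|\nu'-\nu|\le1/(2M)$, a Neumann series gives $\|R^\theta(\lambda-e^{-i\nu'}r)\|\le2M/r$. Apply Proposition \ref{prop:transfer}, with the two angles exchanged, at the points $\lambda-e^{-i\nu'}\eta$. It shows that $\lambda$ is tame for $H^{\theta'}$, with a constant $M'$ that is uniform for $\theta'$ near $\theta$. A further Neumann series yields
\begin{equation}\label{cross}
\|R^{\theta'}(\lambda-e^{-\theta}r)\|\le2M'/r\qquad\text{for }r>0\text{ and }\theta'\text{ near }\theta .
\end{equation}
By the mean ergodic theorem, $P^{\theta'}_\lambda$ is the strong limit of $re^{-\theta}R^{\theta'}(\lambda-e^{-\theta}r)$ as $r\downarrow0$. These functions of $\theta'$ are analytic and uniformly bounded, so the limit is analytic by Vitali's theorem.

\emph{Absence of spectrum off the half-line.} Fix $\beta>0$ so small that \eqref{cross} holds for $\theta'=\theta\pm i\beta$. Let $\zeta$ be small with $\Im\zeta>0$, and take $\theta'=\theta+i\beta$. For $r\ge0$,
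\[
z-e^{-\theta}r=\lambda+e^{-\theta'}e^{i\beta}(\zeta-r),\qquad\beta<\arg\big(e^{i\beta}(\zeta-r)\big)<\pi+\beta .
\]
By \eqref{sharp} for $H^{\theta'}$, this point is not in $\sigma(H^{\theta'})$ if $|\zeta-r|<\delta'$, where $\delta'>0$ does not depend on $\zeta$. If $|\zeta-r|\ge\delta'$ and $|\zeta|<\delta'/(4M')$, then $r\ge\delta'/2$, and the same conclusion follows from \eqref{cross}. So the whole ray misses $\sigma(H^{\theta'})$, and Proposition \ref{prop:transfer} gives $z\notin\sigma(H^\theta)$. For $\Im\zeta<0$ use $\theta'=\theta-i\beta$. Negative $\zeta$ are covered by tameness. This completes (ii).\qed

\subsection{Proofs of Theorems \ref{thm:real} and \ref{thm:sb}}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By \eqref{parab}, the set $\sigma(H^\theta)\cap\{\Im z\ge-1\}$ is compact. By Theorem \ref{thm:res} it lies in the closed lower half-plane, and its real points are tame. By Theorem \ref{thm:local}, each real point $E$ is an eigenvalue of finite multiplicity, and in an open disc around $E$ the spectrum coincides with $\ell_\theta(E)$. The real points are thus isolated in $\R$, hence finite in number. After removing the discs we are left with a compact subset of $\{\Im z<0\}$. This proves \eqref{strip}, with $\mathcal E$ defined for the moment as $\sigma(H^\theta)\cap\R$.

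For dilation entire $u,v$ the argument for \eqref{indep} gives
\begin{equation}\label{abc}
\langle u,(H-z)^{-1}v\rangle=\langle u^{\bar\theta},R^\theta(z)v^\theta\rangle
\end{equation}
when $\Re z$ is very negative. By Theorem \ref{thm:res} this identity extends to $\Im z>0$. Its right-hand side is the asserted continuation, and Stone's formula gives the analytic density. Multiply \eqref{abc} by $E-z$ and let $z\to E\in\R$ along the ray in \eqref{tame}. We get
\[
\langle u,\one_{\{E\}}(H)v\rangle=\langle u^{\bar\theta},P^\theta_Ev^\theta\rangle.
\]
By density, the two projections have the same rank.
\end{proof}

The point $\lambda_0$ is tame for $\nu>0$ by Theorem \ref{thm:res}, for $\nu<0$ by taking adjoints, and for $\nu=0$ by the spectral theorem. Theorem \ref{thm:local} therefore shows that it is an eigenvalue, as is known \cite{gerard}, and that $P^\theta_{\lambda_0}$ is analytic in the whole strip. In the Spin-Boson model,
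\begin{equation}\label{psitheta}
\psi_0^\theta=\langle\psi_0,\varphi_0\otimes\Omega\rangle^{-1}P^\theta_{\lambda_0}(\varphi_0\otimes\Omega)
\end{equation}
is then the analytic continuation of $U_\theta\psi_0$.

\begin{proof}[Proof of Theorem \ref{thm:sb}]
By Lemma \ref{lem:ev} we have $\mathcal E=\{\lambda_0\}$. Fix $\theta'=i\pi/8$. Near $\lambda_0$ the spectrum of $H^{\theta'}$ is $\ell_{\theta'}(\lambda_0)$, and near infinity it is confined by \eqref{parab}. The remaining part is a compact subset of $\{\Im z<0\}$. Hence there is $\gamma\in(0,\pi/8)$ such that
\begin{equation}\label{sector}
\|R^{\theta'}(z)\|\le\frac C{|z-\lambda_0|}\qquad\text{on }\Sigma=\{z\ne\lambda_0:-\gamma\le\arg(z-\lambda_0)\le\pi\}.
\end{equation}
Here we used \eqref{sharp} near $\lambda_0$, \eqref{parab} near infinity, and continuity in between. As in \eqref{abc}, we may compute \eqref{green} with $H^{\theta'}$ and the vectors \eqref{psitheta}. This proves the assertion on the Green functions.

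Let $0<\nu<\pi/4$ and $z=\lambda_0+e^{-\theta}\zeta$ with $\zeta\notin[0,\infty)$. We apply Proposition \ref{prop:transfer} to the ray $\lambda_0+e^{-\theta}(\zeta-r)$, $r\ge0$, in two cases.
\begin{itemize}
\item If $\Im\zeta\le0$, each point of the ray has distance at least $|\zeta-r|\sin\nu$ from $\sigma(H)$. We compare with $H$.
\item If $\Im\zeta>0$ and $z\in\Sigma$, the ray stays in $\Sigma$. We compare with $H^{\theta'}$, using \eqref{sector}.
\end{itemize}
In both cases $z\notin\sigma(H^\theta)$. This gives the statement for $\nu>\gamma$. For $0<\nu\le\gamma$ the two cases cover all $\zeta\notin[0,\infty)$, and \eqref{oneline} follows with Theorem \ref{thm:local}(i). If moreover $|\arg\zeta|\ge\epsilon$, then $|\zeta-r|\ge c_\epsilon(|\zeta|+r)$. So \eqref{concl} with $\eta=|\zeta|$ gives
\[
\big\|\big(e^\theta(H^\theta-\lambda_0)-\zeta\big)^{-1}\big\|\le C_\epsilon/|\zeta| .
\]
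Since $\epsilon>0$ is arbitrary, this is the criterion for a bounded holomorphic semigroup of angle $\pi/2$ \cite[Section IX.1.6]{kato}. The case $\nu<0$ follows by taking adjoints. For $\nu=0$ use the spectral theorem and Theorem \ref{thm:local}(i).
\end{proof}

\section{Multiscale analysis and analyticity}\label{sec:ms}

In the next lemma $L$ is any operator of the form \eqref{L}. The small parameter is the energy scale at which the induction starts.

\begin{lemma}\label{lem:ms}
For each $M\ge1$ there are $\rho_*>0$ and $C$, depending only on $M$ and on the infrared bounds for $F,F'$, with the following property. Let $\rho\le\rho_*$, and let $\zeta_0$ be an isolated eigenvalue of $L_\rho$ with a Riesz projection $P_0$ of rank one. Suppose that
\begin{equation}\label{start}
\|P_0\|\le M,\qquad\|(L_\rho-\zeta_0+\rho P_0+r)^{-1}\|\le\frac M{\rho+r}\quad\text{for }r\ge0 .
\end{equation}
Then $L$ has an eigenvalue $\zeta_\infty$ with $\|(L-\zeta_\infty+r)^{-1}\|\le C/r$ for $r>0$. Its projection $P_\infty$ has rank one, and
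\[
|\zeta_\infty-\zeta_0|\le C\rho^{1+\mu},\qquad\|P_\infty-P_0\|\le C\rho^\mu.
\]
If $L$, $\zeta_0$ and $P_0$ depend analytically on parameters and the hypotheses hold uniformly, then $\zeta_\infty$ and $P_\infty$ are analytic.
\end{lemma}

\begin{proof}
Put $\rho_n=2^{-n}\rho$, $L_n=L_{\rho_n}$ and
\[
b_n(r)=\frac1{\rho+r}+\sum_{j=1}^n\frac{\rho_j}{(\rho_j+r)^2}\le\frac5{\rho_n+r}.
\]
We construct isolated eigenvalues $\zeta_n$ of $L_n$, with rank-one Riesz projections $P_n$, such that $Z_n=L_n-\zeta_n+\rho_nP_n$ satisfies
\begin{equation}\label{ind}
\|P_n\|\le2M,\qquad\|(Z_n+r)^{-1}\|\le A_nb_n(r)\quad(r\ge0),\qquad4M\le A_n\le8M .
\end{equation}
For $n=0$ this holds with $A_0=4M$.

\emph{Induction step.} Write $L_{n+1}=L_n+T+V$, where $T$ and $V$ are the energy and the interaction of the shell $\rho_{n+1}\le\omega<\rho_n$. Let $\tilde P=P_n\otimes\one_{T=0}$ and $\tilde Z=L_n+T-\zeta_n+\rho_{n+1}\tilde P$. Since $\sigma(T)\subset\{0\}\cup[\rho_{n+1},\infty)$, we have
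\[
(\tilde Z+r)^{-1}=(Z_n+T+r)^{-1}+P_n\otimes h(T),\qquad h(s)=\frac1{\max(s,\rho_{n+1})+r}-\frac1{\rho_n+s+r}.
\]
Here $0\le h\le2\rho_{n+1}(\rho_{n+1}+r)^{-2}$. It follows that
\begin{equation}\label{free}
\|(\tilde Z+r)^{-1}\|\le A_nb_{n+1}(r),\qquad\|(T+\rho_n)(\tilde Z+r)^{-1}\|\le C_1,
\end{equation}
with $C_1$ depending only on $M$. On $\ker\tilde P$ the operators $\tilde Z$ and $L_n+T-\zeta_n$ agree. So $\zeta_n$ is the only spectral point of $L_n+T$ in the disc $|\zeta-\zeta_n|\le\rho_n/(2C_1)$, and its projection is $\tilde P$. On the boundary circle we have $\|(T+\rho_n)(L_n+T-\zeta)^{-1}\|\le C$. By \eqref{soft}, the resolvents of $L_{n+1}$ and $L_n+T$ differ there by at most $C\rho_n^{\mu-1}$. We integrate this difference against $1$ and against $\zeta-\zeta_n$. This yields a rank-one Riesz projection $P_{n+1}$ and an eigenvalue $\zeta_{n+1}$ with
\begin{equation}\label{incr}
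\|P_{n+1}-\tilde P\|\le C\rho_n^\mu,\qquad|\zeta_{n+1}-\zeta_n|\le C\rho_n^{1+\mu}.
\end{equation}
Thus $Z_{n+1}-\tilde Z=V+O(\rho_n^{1+\mu})$. By \eqref{free} and a Neumann series, the resolvent bound in \eqref{ind} holds with $A_{n+1}=(1+C\rho_n^\mu)A_n$. Since $\sum_n\rho_n^\mu\le C\rho^\mu$, the bounds on $\|P_n\|$ and $A_n$ persist if $\rho_*$ is small.

\emph{The limit.} By \eqref{incr}, $\zeta_n\to\zeta_\infty$, and $P_n$ converges in norm to a rank-one projection $P_\infty$. Given $r>0$, let $n$ be the least index with $\rho_n\le r$. By \eqref{ind}, $\|(L_n-\zeta_n+s+r)^{-1}\|\le C/(s+r)$ for $s\ge0$. We add $T_{\rho_n}$ fiber by fiber. Then we add $V_{\rho_n}+\zeta_n-\zeta_\infty$ by a Neumann series, using \eqref{soft} and \eqref{incr}. This gives $\|(L-\zeta_\infty+r)^{-1}\|\le C/r$.

By \eqref{comp} and closedness, $\Ran P_\infty\subset\ker(L-\zeta_\infty)$. Conversely, let $u\in\ker(L-\zeta_\infty)$. Then $(L_n-\zeta_n)\Pi_{\rho_n}u=O(\rho_n^{1+\mu})$, so $(1-P_n)\Pi_{\rho_n}u=O(\rho_n^\mu)$ by \eqref{ind}. Hence $u=P_\infty u$. The same argument applies to the adjoints, so $P_\infty$ is the projection of the mean ergodic theorem.

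Finally, each $\zeta_n$ and $P_n$ is analytic in the parameters by regular perturbation theory, and the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ana}]
Consider $L=e^\theta(H^\theta-\lambda)$ at $(g_*,K_*)$. By Lemma \ref{lem:C}(b), for small $\rho$ the projection $P_\rho$ has rank one, and its eigenvalue is $\zeta_0=O(\rho^{1+\mu/2})$. By Lemma \ref{lem:C}(a) and the maximum principle,
\[
\|(L_\rho-\zeta)^{-1}(1-P_\rho)\|\le C/\rho\qquad\text{for }|\zeta|\le c\rho.
\]
Together with Lemma \ref{lem:A}, this gives \eqref{start} with a constant $M_1$ independent of $\rho$. Fix a small $\rho\le\rho_*(2M_1)$. By regular perturbation theory, \eqref{start} holds with $2M_1$ in a complex neighborhood of $(g_*,K_*)$, with analytic $\zeta_0$ and $P_0$. Lemma \ref{lem:ms} provides analytic functions $\lambda+e^{-\theta}\zeta_\infty$ and $P_\infty$.

At $(g_*,K_*)$ the projection $P_\infty$ is close to $P_\rho$, and hence to $P$, if $\rho$ was chosen small. Thus $PP_\infty\ne0$. This forces $\zeta_\infty=0$ and $P_\infty=P$ at that point.
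\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
For $e_1=0$, the Hamiltonian is the direct sum of the two van Hove operators belonging to $\sigma_1=\pm1$. Its lowest eigenvalue $E=-g^2\|f/\sqrt\omega\|^2$ is doubly degenerate. The eigenvectors contain the coherent states with amplitudes $\mp gf/\omega$, whose overlap is $q=e^{-2g^2\|f/\omega\|^2}$. The parity $\sigma_3(-1)^N$ commutes with all Hamiltonians considered here. It splits $P=P^\theta_E$ into rank-one projections $P^\pm$, and $\tr(\sigma_3P^\pm)=\pm q$. This identity is explicit for real $\theta$ and extends by analyticity.

Let $L^0$ and $L=L^0+e^\theta K$ denote $e^\theta(H^\theta-E)$ for $e_1=0$ and for $e_1>0$, respectively. The results of Section \ref{sec:cut} apply to $L^0$. Put $\rho=Ae_1$ with $A$ large. The bounds of Lemmas \ref{lem:A} and \ref{lem:C}(a), on the circle $|\zeta|=c\rho$ and on $(-\infty,-c\rho/2]$, survive the perturbation $e^\theta K$, which has norm $\rho/A$. Hence $L_\rho$ has exactly two eigenvalues in the disc, one of each parity, with bounded rank-one projections. By first-order perturbation theory and Lemma \ref{lem:C}(b), they are
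\[
\zeta^\pm=e^\theta e_1\Big(\frac{1\pm q}2+O(1/A)+o(1)\Big),
\]
where $o(1)$ refers to $e_1\to0$ at fixed $A$. Since $\sin\nu>0$, we have $|\zeta^--\zeta^++r|\ge c'(e_1+r)$ for all $r\ge0$, provided $A$ is large and then $e_1$ is small. On the complement of the two eigenspaces we estimate the resolvent as in the previous proof. Thus $\zeta_0=\zeta^+$ satisfies \eqref{start} with a constant $M=CA$ independent of $e_1$.

Now let $A\to\infty$ sufficiently slowly as $e_1\to0$. Lemma \ref{lem:ms} gives a simple tame eigenvalue $\lambda_1$ satisfying \eqref{fc}. An unperturbed ground state with $\sigma_1=1$, used as a trial vector, shows that $\lambda_0\le E+e_1/2<\Re\lambda_1$. So $\lambda_1\ne\lambda_0$, and Theorem \ref{thm:sb} gives $\Im\lambda_1<0$.
\end{proof}

\section{Time decay}\label{sec:decay}

We prove Theorem \ref{thm:decay} in two steps. First we establish the decay rate in a sector of complex times that contains the real-time direction. Then we compute the constant in imaginary time and transport it by Vitali's theorem.

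Let $|\nu|\le\gamma$, $L=e^\theta(H^\theta-\lambda_0)$ and $P=P^\theta_{\lambda_0}$. Let $u$ be one of the vectors $\Phi_1^\theta=\Phi_1$ and $\Phi_2^\theta=\sigma_1\psi_0^\theta$. Its parity $\sigma_3(-1)^N$ is opposite to that of $\psi_0$, so $Pu=0$. By the pull-through formula, $a(k)u=ge^\theta f^\theta(k)u'(\omega)$, where
\[
u'(\omega)=0\quad\text{for }\Phi_1^\theta,\qquad u'(\omega)=-\sigma_1(L+\omega)^{-1}u\quad\text{for }\Phi_2^\theta .
\]
For $\Re t>0$, Duhamel's formula along the segment from $0$ to $t$ gives
\begin{equation}\label{duh}
a(k)e^{-tL}u=ge^\theta f^\theta(k)\Big(e^{-t(L+\omega)}u'(\omega)-\int_0^t\dd s\,e^{-(t-s)(L+\omega)}\sigma_1e^{-sL}u\Big).
\end{equation}
We also use the elementary bound
\begin{equation}\label{num}
\|(1-\Pi_\rho)x\|^2\le\int_{\omega<\rho}\dd k\,\|a(k)x\|^2 .
\end{equation}

\begin{lemma}\label{lem:rate}
For $\alpha<\pi/2$ and $|\arg t|\le\alpha$ we have $\|e^{-tL}u\|\le C(1+|t|)^{-1-\mu}$.
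\end{lemma}

\begin{proof}
Let $m(\tau)$ be the supremum of $\|e^{-tL}u\|$ over $|t|=\tau$ and $|\arg t|\le\alpha$. By Theorem \ref{thm:sb}, $m$ is bounded and $\|Le^{-tL}u\|\le Cm(\tau/2)/\tau$.

Suppose that $m(\tau)\le C(1+\tau)^{-b}$ for some $b\ge0$ with $b\ne1$, and put $b'=\max(1-b,0)$. Writing the resolvent as a Laplace transform, we get $\|u'(\omega)\|\le C\omega^{-b'}$ for $\omega\le1$. By \eqref{duh} and \eqref{num}, for $\tau\ge1$,
\[
\|(1-\Pi_\rho)e^{-tL}u\|\le C\rho^{1+\mu}\big(\rho^{-b'}+\tau^{b'}\big).
\]
We apply \eqref{poincare} to $e^{-tL}u$ with $\rho=A/\tau$. For a sufficiently large fixed $A$ and all large $\tau$, this gives
\[
m(\tau)\le2^{-2-\mu}m(\tau/2)+C\tau^{-p},\qquad p=\min(b,1)+\mu .
\]
Since $p\le1+\mu$, iteration yields $m(\tau)\le C(1+\tau)^{-p}$. We start from $b=0$ and repeat this step, lowering the exponent slightly if it happens to equal $1$. After finitely many steps we reach $p=1+\mu$.
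\end{proof}

In particular, $L^{-1}u=\int_0^\infty\dd s\,e^{-sL}u$ exists and equals $\lim_{\omega\downarrow0}(L+\omega)^{-1}u$. Hence $\beta_1$ and $\beta_2$ are finite, and clearly $\beta_2>0$.

To see that $\beta_1>0$, we may assume $g<0$, by conjugating with $(-1)^N$. The interaction then has a non-positive kernel. So $e^{-sH}$ preserves the cone of vectors whose components in the basis $\varphi_0,\varphi_1$ are non-negative functions of the boson momenta. This cone is invariant under $\sigma_1$. It contains $\psi_0$, which is a positive multiple of $\lim_{s\to\infty}e^{-s(H-\lambda_0)}(\varphi_0\otimes\Omega)$. Therefore $\langle\Phi_2,e^{-s(H-\lambda_0)}\Phi_1\rangle\ge0$. At $s=0$ this function equals $\langle\psi_0,\varphi_0\otimes\Omega\rangle>0$, and its integral is $\beta_1$.

\begin{lemma}\label{lem:profile}
Let $\theta=0$ and $h_t=e^{-t\omega}f$. As $t\to+\infty$,
\[
\big\|e^{-tL}\Phi_j+g\beta_j\,a^*(h_t)\psi_0\big\|=o(t^{-1-\mu}).
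\]
\end{lemma}

\begin{proof}
Call the vector inside the norm $x_t$. By parity, $Px_t=0$. Applying the pull-through formula twice shows that $\psi_0\in\mathcal D(N)$, since $f/\omega\in L^2$. We have
\[
La^*(h_t)\psi_0=a^*(\omega h_t)\psi_0+g\langle f,h_t\rangle\sigma_1\psi_0=O(t^{-2-\mu}).
\]
Together with Lemma \ref{lem:rate}, this gives $\|Lx_t\|\le Ct^{-2-\mu}$.

Fix $A>0$ and let $\rho=A/t$. Formula \eqref{duh} reads
\[
a(k)e^{-tL}\Phi_j=gh_t(k)\Big(e^{-tL}u'(\omega)-\int_0^t\dd s\,e^{s\omega}e^{-(t-s)L}\sigma_1e^{-sL}\Phi_j\Big).
\]
We have $e^{-tL}\to P$ strongly. By Lemma \ref{lem:rate} and dominated convergence, the bracket tends to
\[
P\big(u'(0)-\sigma_1L^{-1}\Phi_j\big)=-\beta_j\psi_0,
\]
uniformly for $\omega<\rho$. On the other hand,
\[
a(k)a^*(h_t)\psi_0=h_t(k)\psi_0+a^*(h_t)a(k)\psi_0.
\]
The last term has norm $o(\|h_t\|)$ in $L^2(\{\omega<\rho\};\cH)$, because $\psi_0\in\mathcal D(N)$. Since $\|h_t\|\le Ct^{-1-\mu}$, \eqref{num} gives $\|(1-\Pi_\rho)x_t\|=o(t^{-1-\mu})$. Now \eqref{poincare} yields $\limsup_t t^{1+\mu}\|x_t\|\le C/A$, and $A$ is arbitrary.
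\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $\mathcal C(t)=\langle\Phi_j,e^{-t(H-\lambda_0)}\Phi_j\rangle$ for $\Re t\ge0$. The vectors $h_t/\|h_t\|$ tend weakly to zero, so $\|a^*(h_t)\psi_0\|^2=\|h_t\|^2(1+o(1))$. Moreover,
\[
\|h_t\|^2=4\pi\Gamma(2+2\mu)(2t)^{-2-2\mu}(1+o(1)).
\]
Since $\mathcal C(2t)=\|e^{-t(H-\lambda_0)}\Phi_j\|^2$ for $t>0$, Lemma \ref{lem:profile} gives
\begin{equation}\label{limit}
t^{2+2\mu}\mathcal C(t)\longrightarrow4\pi\Gamma(2+2\mu)g^2\beta_j^2\qquad(t\to+\infty).
\end{equation}
For $t>0$, analyticity in $\theta$ gives
\[
\mathcal C(t)=\big\langle e^{-\bar t(H^{\bar\theta}-\lambda_0)/2}\Phi_j^{\bar\theta},\ e^{-t(H^\theta-\lambda_0)/2}\Phi_j^\theta\big\rangle .
\]
With $\theta=\pm i\gamma$, this formula continues $\mathcal C$ analytically to the sector $|\arg t|<\pi/2+\gamma$. By Lemma \ref{lem:rate}, $t^{2+2\mu}\mathcal C(t)$ is bounded on every smaller sector. Apply Vitali's theorem to the functions $t\mapsto(\tau t)^{2+2\mu}\mathcal C(\tau t)$ as $\tau\to\infty$. It shows that \eqref{limit} holds uniformly on smaller sectors. The ray $\arg t=\pi/2$ gives \eqref{tail}.

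By Fourier inversion, the spectral density at $\lambda_0+x$ is $(2\pi i)^{-1}\int_{i\R}\dd t\,e^{tx}\mathcal C(t)$. For $x>0$ we deform the contour to the rays $\arg t=\pm(\pi+\gamma)/2$, joined by an arc of radius $1/x$. After rescaling, \eqref{limit}, dominated convergence and Hankel's formula for $1/\Gamma(2+2\mu)$ give the stated behavior as $x\downarrow0$.
\end{proof}

\appendix
\section{The set $\mathcal E$ in the Spin-Boson model}\label{app}

For the model \eqref{sb}, the semigroup $e^{-tH}$ is positivity improving in a function-space representation in which $\varphi_0\otimes\Omega$ is strictly positive \cite{hh}. By the Perron--Frobenius theorem, the eigenvalue $\lambda_0$ is simple and its eigenvector overlaps $\varphi_0\otimes\Omega$. In particular, the two vectors have the same parity. Theorem \ref{thm:sb} also uses the following auxiliary fact. Its proof is independent of the rest of the paper.

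\begin{lemma}\label{lem:ev}
In the model \eqref{sb} with $g\ne0$, if $H\psi=E\psi$ and $\psi\ne0$, then $E=\lambda_0$.
\end{lemma}

\begin{proof}
Let $A=H-E$ and $\cH_+=\Ran\one_{[0,\infty)}(A)$. We first show by induction on $n\ge1$ that
\[
u_n(\tau)=\sigma_1e^{-\tau_{n-1}A}\sigma_1\cdots e^{-\tau_1A}\sigma_1\psi\in\cH_+\qquad\text{for all }\tau\in[0,\infty)^{n-1}.
\]
Assume this for all smaller indices. Then $u_n$ is continuous and $\|u_n(\tau)\|\le\|\psi\|$. Since $f$ decays rapidly, $\psi$ lies in the domain of every power of $H_f$. Hence $\psi_n(k)=a(k_1)\cdots a(k_n)\psi$ is locally square integrable on $(\R^3\setminus\{0\})^n$. The operator $A+s$ is injective for all but countably many $s$. Repeated use of the pull-through formula and the induction hypothesis therefore give, for almost every $k$,
\[
(A+\omega_1+\dots+\omega_n)\psi_n(k)=(-g)^n\prod_if(k_i)\,b(\omega),
\]
where, with $\pi$ running over the permutations of $\{1,\dots,n\}$,
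\[
b(\omega)=\sum_\pi\int\dd\tau\,\exp\Big(-\sum_{j<n}\tau_j(\omega_{\pi(1)}+\dots+\omega_{\pi(j)})\Big)u_n(\tau).
\]

Let $v\perp\cH_+$ have spectral measure $m_v$ with respect to $A$. Project onto the cyclic subspace of $v$, identified with $L^2(m_v)$. This gives jointly measurable scalar functions $u_n(\tau;x)$ and $b(\omega;x)$, with $x<0$. By Fubini's theorem, two facts hold for $m_v$-almost every $x$. First, $u_n(\cdot;x)$ is square integrable with weight $\prod_j(1+\tau_j^2)^{-1}$. So the integral defining $b(\omega;x)$ converges absolutely and is continuous on $(0,\infty)^n$. Second, $b(\omega;x)/(x+\sum_i\omega_i)$ is locally square integrable there, because $gf$ does not vanish. It follows that $b(\omega;x)=0$ whenever $\sum_i\omega_i=-x$.

For $n=1$ this says that $u_1(x)=0$. For $n\ge2$, in the term belonging to $\pi$ we substitute $t_{\pi(j)}=\tau_j+\dots+\tau_{n-1}$, with $t_{\pi(n)}=0$, and then $y_i=t_i-t_n$. The maps $\tau\mapsto y$ have unit Jacobian, and their $n!$ images tile $\R^{n-1}$. On the hyperplane $\sum_i\omega_i=-x$ the exponent becomes $-\sum_{i<n}\omega_iy_i+xt_n(y)$. Thus the two-sided Laplace transform of $y\mapsto e^{xt_n(y)}u_n(\tau(y);x)$ converges absolutely and vanishes on an open simplex. By uniqueness, $u_n(\cdot;x)=0$ almost everywhere. Hence $\langle v,u_n(\tau)\rangle=0$ for almost every $\tau$, and for all $\tau$ by continuity. This completes the induction.

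The closed span $\mathcal V$ of $\psi$ and all vectors $e^{-sA}u_n(\tau)$, $s\ge0$, lies in $\cH_+$. Its orthogonal projection $Q$ commutes with $H$ and $\sigma_1$. It therefore commutes with $[H,\sigma_1]=[K,\sigma_1]$, a non-zero multiple of $\sigma_2$, and hence with all $2\times2$ matrices. Consequently $Q$ commutes with $H_f$ and with $a(f)+a^*(f)$, and so with the Weyl operators of the functions $e^{it\omega}f$, $t\in\R$. Since $f>0$, the real span of these functions is dense in the complex Hilbert space of radial functions.

Write $\cF=\cF_{\rm rad}\otimes\cF_\perp$ accordingly. By irreducibility of the Fock representation, $Q$ acts on $\cF_\perp$ only. The non-radial bosons are free, and their energy has absolutely continuous spectrum on the complement of the vacuum $\Omega_\perp$. So $\psi\in\C^2\otimes\cF_{\rm rad}\otimes\Omega_\perp$. As $Q\psi=\psi$, this whole subspace lies in $\mathcal V\subset\cH_+$. The infimum of the spectrum of $H$ on it is $\lambda_0$. Therefore $\lambda_0\ge E$.
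\end{proof}

\end{document}
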